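\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\begin{document}
\title[Cubic NLS on manifolds with Cartan--Hadamard ends]
{Global well-posedness for the cubic Schr\"odinger equation on
three-manifolds with Cartan--Hadamard ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the defocusing cubic Schr\"odinger equation is globally
well-posed in $H^s$, $1/2<s<1$, on every three-dimensional
Cartan--Hadamard manifold of bounded geometry. No symmetry is required of
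the metric or the data. If only the ends of the manifold are
Cartan--Hadamard, and the linear flow gains $\gamma$ derivatives locally,
we obtain global well-posedness for $1-\gamma<s<1$. This gives every
$1/2<s<1$ for compact perturbations of $\R^3$ with no trapping or with mild
hyperbolic trapping. The proof combines the $I$-method with a Morawetz
estimate whose centres are carried by the almost conserved energy density.
\end{abstract}

\maketitle

\section{Introduction}

We study the initial value problem for the defocusing cubic Schr\"odinger
equation
\begin{equation}\label{ivp}
\left\{\begin{array}{l}
i\partial_tu+\Delta u=|u|^2u,\\
u(0,x)=u_0(x),\qquad x\in M,\ t\in\R,
\end{array}\right.
\end{equation}
where $(M,g)$ is a complete connected three-dimensional Riemannian manifold
without boundary. The conserved energy is at the level of $H^1$, while the
critical space at small scales is $H^{1/2}$. The question is whether large
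data of intermediate regularity give global solutions.

For $M=\R^3$ this question has a long history. Bourgain \cite{bourgain}
proved global well-posedness in $H^s$ for $s>11/13$. Colliander, Keel,
Staffilani, Takaoka and Tao \cite{ckstt2,ckstt3} lowered the threshold to
$5/6$ and then to $4/5$, Dodson \cite{dodson1} to $5/7$, and Su \cite{su}
to $49/74$. The whole range $s>1/2$, with scattering, was obtained by Dodson
\cite{dodson2} for radial data and recently by Su and Zhao \cite{sz} in
general. For $0<s<1/2$ the problem is ill-posed \cite{cct}.

The literature on curved backgrounds is much more limited. On $\mathbb H^3$,
Ma \cite{ma} treated radial data with $s>15/16$. See \cite{sy,gavrus} for
$\mathbb H^2$, and \cite{csz} for some compact three-manifolds. If $M$ is
Euclidean at infinity with no trapping or mild hyperbolic trapping, the
Strichartz estimates of \cite{st,bgh} give local solutions for $s>1/2$, but
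say nothing about their continuation. On a general manifold of bounded
geometry and nonpositive curvature, the Strichartz estimates of \cite{hstz}
improve those of \cite{bgt} only by a logarithm, and the latter allow a
local iteration only for $s>1$.

We now describe our class of manifolds. A \emph{Cartan--Hadamard manifold}
is a complete simply connected manifold of nonpositive sectional curvature.
It has \emph{bounded geometry} if the curvature tensor and each of its
covariant derivatives are bounded. We say that $M$ has \emph{Cartan--Hadamard
ends} if the complement of some compact set is isometric to a finite disjoint
union of sets $M_i\setminus B_i$, where $M_i$ is a Cartan--Hadamard manifold
of bounded geometry and $B_i\subset M_i$ is a closed ball. The compact part
may have any topology and curvature, and may trap geodesics.

Let $\HH_\lambda\subset L^2(M)$ be the spectral subspace of $\sqrt{-\Delta}$
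for the interval $[\lambda/2,2\lambda]$. We say that $M$ has \emph{local
smoothing of order $\gamma\in(0,1/2]$} if, for each compact $K\subset M$,
\begin{equation}\label{ls}
\|e^{it\Delta}f\|_{L^2([0,1]\times K)}\le C_K\lambda^{-\gamma}\|f\|_2
\qquad(\lambda\ge1,\ f\in\HH_\lambda).
\end{equation}

\begin{theorem}\label{main}
Let $M$ be three-dimensional, and suppose that either
\begin{itemize}
\item[(a)] $M$ is a Cartan--Hadamard manifold of bounded geometry, and
$\gamma=1/2$; or
\item[(b)] $M$ has Cartan--Hadamard ends and local smoothing of order
$\gamma$.
\end{itemize}
Let $1-\gamma<s<1$. Then for each $u_0\in H^s(M)$ the problem \eqref{ivp}
has a solution $u\in C(\R;H^s)$, unique in the class of Definition
\ref{class}. For each $T$, the map $u_0\mapsto u$ is uniformly continuous
from bounded subsets of $H^s$ to $C([-T,T];H^s)$. Moreover there are
$\sigma,p>0$, depending only on $s$ and $\gamma$, such that
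\[
\|u(t)-e^{it\Delta}u_0\|_{H^{s+\sigma}}\le C_R(1+|t|)^p
\qquad\text{whenever }\|u_0\|_{H^s}\le R.
\]
\end{theorem}

Suppose for instance that $M$ is Euclidean outside a compact set. Then
\eqref{ls} holds with $\gamma=1/2$ if no geodesic is trapped \cite{cks,doi}.
It holds for all $\gamma<1/2$ if the trapped set is hyperbolic and satisfies
the pressure condition of \cite{nz} (see also \cite{datchev}). In both cases
Theorem \ref{main} covers all $1/2<s<1$. Degenerate trapping can produce
smaller values of $\gamma$ \cite{cw}, and the theorem shows that any
positive value is enough to go below the energy space.

We use the $I$-method of \cite{ckstt1,ckstt2}, in which one proves that the
energy of a frequency truncation of $u$ is almost conserved. The main task is
to show that a fast wave interacts weakly with the low frequencies of $u$,
although these are not close to a free wave. Su and Zhao \cite{sz} do this on
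$\R^3$ by pairing the fast wave with the low-frequency \emph{energy} density
through a weight of lower frequency, and by inducting on a frequency
threshold. We use these ideas too. Their implementation depends on
translations, angular Fourier projections, parallel hyperplanes and the
Euclidean Strichartz and bilinear estimates, none of which we have in
general.

In their place we average the Morawetz identity of Lin and Strauss
\cite{linstrauss} over its centre, against the energy density. The centres
then move, but more slowly than the wave, and a little extra convexity in the
weight absorbs the error. We do not need bounds for the higher derivatives of
the distance function at large distances. Instead we mollify it at the scale
$\lambda^{-1/2}$, where $\lambda$ is the frequency of the wave; at this scale
the loss of convexity and the size of the bi-Laplacian are both acceptable.
The same device gives an $L^4$ estimate by the interaction Morawetz argument
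of \cite{ckstt3} (see also \cite{htw,pv}). These two linear estimates are
stated in Lemma \ref{linear}. The rest of the proof uses only that $M$ has
bounded geometry.

We do not prove scattering, and we do not reach the endpoint $s=1/2$. When
$\gamma<1/2$ we do not know whether the threshold $1-\gamma$ is optimal.

\section{Notation}

We write $A\lesssim B$ for $A\le CB$. Constants may depend on $M$, $\gamma$
and $s$, and in Sections \ref{sec-energy}--\ref{sec-global} also on a bound
$R$ for $\|u_0\|_{H^s}$. The letters $\kappa,\lambda,\mu,\nu,\Lambda$ denote
dyadic numbers $1,2,4,\dots$. We put $F(u):=|u|^2u$ and
$\|f\|_{H^s}:=\|(1-\Delta)^{s/2}f\|_2$. For a time interval $J$ we abbreviate
$L^p(J\times M)$ to $L^p_J$. The distance on $M$ is $d$.

The manifolds in Theorem \ref{main} have bounded geometry and positive
injectivity radius. Hence the Sobolev embeddings hold, the Poincar\'e
inequality holds uniformly on balls of radius at most $1$, and
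$\|f\|_{H^k}\sim\sum_{j\le k}\|\nabla^jf\|_2$. Multiplying the metric by a
constant and rescaling $u$ and $t$ affects neither the hypotheses nor the
conclusions. We may therefore assume that $M$ and the $M_i$ have injectivity
radius at least $20$ and sectional curvatures at most $1/100$ in absolute
value. Balls of radius $\rho$ then have volume $O(e^\rho)$.

Fix an even $m\in C_c^\infty((-2,2))$ with $0\le m\le1$ and $m=1$ on
$[-1,1]$. Define
\[
I_\nu:=m(\sqrt{-\Delta}/\nu),\qquad
P_\lambda:=I_\lambda-I_{\lambda/2}\quad(\lambda\ge2),
\]
so that $P_\lambda$ takes values in $\HH_\lambda$. Define also
\[
A_\nu f(x):=\nu^3\int_{d(x,y)\le1}(1+\nu d(x,y))^{-30}f(y)\,dy.
\]
This operator is symmetric and bounded on every $L^p$, uniformly in $\nu$,
and $(A_\nu|f|)^2\lesssim A_\nu(|f|^2)$.

We need a standard consequence of finite propagation speed and the local
functional calculus \cite{cgt,bgt}. For even $\phi\in C_c^\infty(\R)$ one can
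write $\phi(\sqrt{-\Delta}/\nu)=T_\nu+R_\nu$, where the kernel of $T_\nu$ is
supported in $\{d\le1\}$ and, for all $j,l,k$,
\[
|\nabla_x^j\nabla_y^lT_\nu(x,y)|\le C_{j,l}\,\nu^{3+j+l}(1+\nu d(x,y))^{-30},
\qquad \|R_\nu\|_{H^{-k}\to H^k}\le C_k\nu^{-k}.
\]
Call a function \emph{negligible} if its $H^k$ norm is $O(\nu^{-k})$ for
every $k$. Its $L^2$ and $L^\infty$ norms then decay faster than any power of
$\nu$. If $\|f\|_{L^1+L^2}$ is bounded by a fixed power of $\nu$, then up to
negligible errors
\begin{equation}\label{kernel}
|\nabla^j\phi(\sqrt{-\Delta}/\nu)f|\lesssim\nu^jA_\nu|f|,\qquad
|\phi(\sqrt{-\Delta}/\nu)\Delta f|\lesssim\nu A_\nu|\nabla f|.
\end{equation}
In particular, functions with spectrum in $[0,2\nu]$ obey Bernstein's
inequality $\|f\|_\infty\lesssim\nu^{3/2}\|f\|_2$.

For $\phi\in C(J;L^2)$ let
\[
\|\phi\|_{V^2_J}:=\|\phi\|_{L^\infty_tL^2_x}+
\sup_{t_0<\dots<t_n}\Big(\sum_j
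\|e^{-it_j\Delta}\phi(t_j)-e^{-it_{j-1}\Delta}\phi(t_{j-1})\|_2^2\Big)^{1/2},
\]
with $t_j\in J$. Let $(\HH,P)$ be $(L^2,1)$ or $(\HH_\lambda,P_\lambda)$, and
let $W\ge0$ be a function on $J\times M$. We use two facts.
\begin{itemize}
\item[(V1)] Let $2<q<\infty$ and $2\le p<\infty$. If
$\|We^{it\Delta}f\|_{L^q_tL^p_x}\le B\|f\|_2$ for all $f\in\HH$, then
$\|W\phi\|_{L^q_tL^p_x}\le C_qB\|\phi\|_{V^2_J}$ for all $\phi\in C(J;\HH)$.
\item[(V2)] Let $2\le p<\infty$ and $t_0\in J$. If
$\|We^{it\Delta}f\|_{L^p_J}\le B\|f\|_2$ for all $f\in\HH$, then
\[
\Big\|\int_{t_0}^te^{i(t-t')\Delta}P(WG)(t')\,dt'\Big\|_{V^2_J}
\lesssim B\|G\|_{L^{p'}_J}.
\]
\end{itemize}
The first is the embedding $V^2\subset U^q$ of \cite[Section 2]{hhk}. The
second follows by duality on each interval of a partition, since $p'\le2$.

\section{The conservation laws and a reduction to smooth solutions}

Since $H^2$ is an algebra, \eqref{ivp} is locally well-posed in $H^2$, and
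the solution continues as long as its $H^2$ norm is bounded. Such solutions
lie in $C^1_tL^2_x$ and conserve both $\|u\|_2$ and the energy
\[
E(u):=\int_Me(u),\qquad e(u):=\tfrac12|\nabla u|^2+\tfrac14|u|^4.
\]
For $u\in C(J;H^s)$ with $s>1/2$ we have $F(u)\in C(J;L^1)\subset
C(J;H^{-2})$, and we understand \eqref{ivp} through Duhamel's formula.

\begin{definition}\label{class}
Set
\[
[u]_{q,J}:=\sup_{\|f\|_2=1}\|u\,e^{it\Delta}f\|_{L^q(J;L^2)}.
\]
A solution $u\in C_tH^s$ is \emph{admissible} if, for each compact interval
$J$ in its lifespan, $u\in L^4_J$ and $[u]_{q,J}<\infty$ for some $q>2$.
\end{definition}

\begin{lemma}\label{stability}
If $u,\tilde u$ are admissible solutions on $J=[0,T]$, then
\[
\|u-\tilde u\|_{L^\infty(J;L^2)}\le C\|u(0)-\tilde u(0)\|_2,
\]
where $C$ depends only on $T$, on $q>2$, and on a bound for
$[u]_{q,J}+[\tilde u]_{q,J}$.
\end{lemma}

\begin{proof}
Let $\phi:=u-\tilde u$ and $W:=|u|+|\tilde u|$. Then $F(u)-F(\tilde u)=WG$
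with $|G|\lesssim W|\phi|\in L^2_J$, so $\|\phi\|_{V^2_J}$ is finite by (V2).
On $J'=[t_0,t_1]\subset J$, (V2), (V1) and H\"older's inequality in time give
\[
\|\phi\|_{V^2_{J'}}\le\|\phi(t_0)\|_2
+C_q|J'|^{1-2/q}[W]_{q,J}^2\|\phi\|_{V^2_{J'}}.
\]
We absorb the last term when $J'$ is short, and iterate.
\end{proof}

Theorem \ref{main} is a consequence of the following a priori bound.

\begin{proposition}\label{global}
There are $q>2$ and $\sigma,p>0$, depending only on $s$ and $\gamma$, such
that every solution $u\in C([0,T];H^2)$ of \eqref{ivp} with
$\|u_0\|_{H^s}\le R$ obeys
\[
\sup_{0\le t\le T}\|u(t)-e^{it\Delta}u_0\|_{H^{s+\sigma}}
+\|u\|_{L^4_{[0,T]}}+[u]_{q,[0,T]}\le C_R(1+T)^p.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By complex conjugation it is enough to consider $t\ge0$. First let
$u_0\in H^2$. Apply Lemma \ref{stability} to $u(\cdot+h)$ and $u$, divide by
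$h$, and let $h\to0$. By Proposition \ref{global}, $\|\partial_tu\|_2$ is
bounded on bounded subsets of the lifespan. Since
$\|\Delta u\|_2\le\|\partial_tu\|_2+\|u\|_6^3$ and the $H^1$ norm is bounded
by the conservation laws, $u$ is global.

For $u_0\in H^s$ let $u^{(\nu)}$ be the global solution with datum
$I_\nu u_0$. By Lemma \ref{stability} these solutions converge in
$C([0,T];L^2)$. The functions $u^{(\nu)}-e^{it\Delta}I_\nu u_0$ are bounded
in $L^\infty_tH^{s+\sigma}$, so the convergence holds in $C([0,T];H^s)$. The
limit solves \eqref{ivp}, and by Fatou's lemma it obeys the bounds of
Proposition \ref{global}. In particular it is admissible.

Lemma \ref{stability} gives uniqueness. Together with interpolation it also
gives, for data in a bounded subset of $H^s$,
\[
\|u-\tilde u\|_{C([0,T];H^s)}\le\|u_0-\tilde u_0\|_{H^s}
+C_{R,T}\|u_0-\tilde u_0\|_2^{\sigma/(s+\sigma)}.\qedhere
\]
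\end{proof}

\section{The almost conserved energy}\label{sec-energy}

We begin the proof of Proposition \ref{global} by fixing exponents. Choose
$r\in(1-\gamma,s)$ so close to $s$ that
\begin{equation}\label{theta}
s-r\le\theta/16,\qquad\text{where }\theta:=2(r+\gamma-1)\in(0,1).
\end{equation}
Note that $r>1/2$. Put $n:=\lceil40/\theta\rceil$, and choose $\eta>0$ and
then $\delta>0$ with
\begin{equation}\label{delta}
(1+\eta)(1-s)<1-r,\qquad\delta\le\theta/100,\qquad
(1+10\delta)^{n+2}\le1+\eta.
\end{equation}
The number $\Lambda$ will always be large in terms of these exponents, $M$
and $R$.

In this section and the next, $u\in C(J_0;H^2)$ is a solution on a compact
interval with $|J_0|\le1$ and $\|u\|_2\le R$, and $J$ is a closed subinterval
of $J_0$. Write
\[
v_\nu:=I_\nu u,\qquad w_\nu:=u-v_\nu=\sum_{\lambda>\nu}P_\lambda u.
\]
We assume that
\begin{equation}\label{hyp}
E(v_\nu(t))\le\nu^{2-2r}\qquad\text{for all }\nu\ge\Lambda,\ t\in J_0.
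\end{equation}

It is convenient to replace $|v_\nu|$ by a slowly varying majorant $Y_\nu$,
defined by
\[
Y_\nu(t,x)^2:=\int k_\nu(x,y)|v_\nu(t,y)|^2\,dy,\qquad
k_\nu:=\nu^3(1+\nu d)^{-10}e^{-d}.
\]
The volume bound gives
\begin{equation}\label{kint}
\int k_\nu(x,y)(1+\nu d(x,y))\,dy\lesssim1.
\end{equation}
By \eqref{kernel} we have $|\nabla^jv_\nu|\lesssim\nu^jY_\nu$ up to
negligible errors. Also $Y_\nu(x)\lesssim(1+\nu d(x,x'))^5Y_\nu(x')$ when
$d(x,x')\le1$. Hence, for $\mu\ge\nu$,
\begin{equation}\label{tempered}
A_\mu Y_\nu\lesssim Y_\nu,\qquad\|Y_\nu A_\mu f\|_2\lesssim\|Y_\nu f\|_2.
\end{equation}
For $\nu\ge\Lambda$, \eqref{hyp} and H\"older's inequality give
\begin{equation}\label{basic}
\begin{gathered}
\|P_\nu u\|_2+\|w_\nu\|_2\lesssim\nu^{-r},\qquad
\|w_\nu\|_3\lesssim\|w_\nu\|_{H^{1/2}}\lesssim1,\\
\|v_\nu\|_\infty+\|Y_\nu\|_\infty\lesssim\nu^{3/4}\|v_\nu\|_4+1\lesssim\nu.
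\end{gathered}
\end{equation}

All error terms will be measured by
\[
Z_J(\nu):=\int_J\int_M\big(Y_\nu^2|w_\nu|^2+|w_\nu|^4\big).
\]
A \emph{test function at frequency $\nu$} is a real continuous function
$\Theta$ on $J\times M$, smooth in $x$, with $|\nabla^k\Theta|\le C_k\nu^k$
for all $k\ge0$. Implied constants may depend on the $C_k$. The next
proposition is a local almost conservation law. It says that the energy of
$v_\mu$ travels at speed $O(\mu)$, up to an error controlled by $Z_J$.

\begin{proposition}\label{increment}
Let $\nu\ge\Lambda$ and $\nu^{1+\delta}\le\mu\le\nu^{1+2\delta}$, and put
$e:=e(v_\mu)$. For every test function $\Theta$ at frequency $\nu$,
\[
\Big|\int_J\int\Theta\,\partial_te\Big|\lesssim
\mu\int_J\int|\nabla\Theta|\,(e+A_\mu e)+\mu^2Z_J(\nu)+\nu^{-10}.
\]
\end{proposition}

\begin{proof}
We discard the negligible errors in \eqref{kernel}. By \eqref{basic} and
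H\"older's inequality, every integral below that contains one is
$O(\nu^{-10})$. We will also use that
\begin{equation}\label{gap}
(1-I_\mu)h\text{ is negligible if }\|h\|_{H^k}\le C_k\nu^{k+C}
\text{ for all }k,
\end{equation}
which holds because $\mu\ge\nu^{1+\delta}$.

Let $\langle f,h\rangle:=\re\int f\bar h$, and set
\[
G(v):=-\Delta v+F(v),\qquad L(v):=\Theta G(v)-\nabla\Theta\cdot\nabla v.
\]
We have $\partial_tv_\mu=-i(G(v_\mu)+f)$, where $f:=I_\mu F(u)-F(v_\mu)$.
Integration by parts gives
\begin{equation}\label{identity}
\int\Theta\,\partial_te=\langle L(v_\mu),\partial_tv_\mu\rangle
=\langle\nabla\Theta\cdot\nabla v_\mu,iG(v_\mu)\rangle
+\langle iL(v_\mu),f\rangle.
\end{equation}
By \eqref{kernel} and \eqref{basic},
$|G(v_\mu)|\lesssim\mu A_\mu|\nabla v_\mu|+\mu|v_\mu|^2$. The first term on
the right of \eqref{identity} is therefore
$O(\mu\int|\nabla\Theta|(e+A_\mu e))$.

For the second term write $w:=w_\nu$ and $Y:=Y_\nu$, and note that
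$v_\mu=v_\nu+I_\mu w$. Expand
\[
F(v_\nu+z)=F(v_\nu)+Dz+Q(z),\qquad Dz:=2|v_\nu|^2z+v_\nu^2\bar z.
\]
The operator $D$ is symmetric for $\langle\cdot,\cdot\rangle$, and
$|Q(z)|\lesssim|v_\nu||z|^2+|z|^3$. Then $f=f_0+f_1+f_2$, where
\[
f_0:=(I_\mu-1)F(v_\nu),\quad f_1:=I_\mu Dw-DI_\mu w,\quad
f_2:=I_\mu Q(w)-Q(I_\mu w).
\]
The function $f_0$ is negligible by \eqref{gap}. Put $W:=(1+A_\mu)|w|$ and
$W':=(1+A_\mu)W$. From \eqref{kernel} and \eqref{basic},
\[
|L(v_\nu)|\lesssim\mu^2Y,\qquad|L(v_\mu)-L(v_\nu)|\lesssim\mu^2W,
\]
\[
|f_1|\lesssim(1+A_\mu)(Y^2W),\qquad|f_2|\lesssim(1+A_\mu)(YW^2+W^3).
\]
Moving $A_\mu$ to the other factor and using \eqref{tempered}, we find
\begin{align*}
|\langle iL(v_\mu),f_2\rangle|+|\langle iL(v_\mu)-iL(v_\nu),f_1\rangle|
&\lesssim\mu^2\int\big(Y^2W'^2+W'^4\big)\\
&\lesssim\mu^2\int\big(Y^2|w|^2+|w|^4\big).
\end{align*}

One term remains, and it is linear in $w$. With $h:=iL(v_\nu)$ it equals
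\[
\langle h,f_1\rangle=\langle D(I_\mu-1)h-(I_\mu-1)Dh,\,w\rangle.
\]
Both $h$ and $Dh$ satisfy the hypothesis of \eqref{gap}, because $\Theta$ is
a test function at frequency $\nu$. So this term is $O(\nu^{-10})$.
Integrating in time completes the proof.
\end{proof}

\section{Local estimates}

In this section we bound $Z_{J_0}$ using only \eqref{hyp}. The input from the
geometry is the following lemma on free waves, which is proved in Sections
\ref{sec-prelim}--\ref{sec-weighted}. Given $\nu$, we write
\[
\omega(x,y):=\big(d(x,y)^2+\nu^{-2}\big)^{-1/2}.
\]
Since $1/\omega$ is $1$-Lipschitz in each variable and at least $1/\nu$,
\begin{equation}\label{omega}
\omega(x,y)\le(1+\nu d(y,y'))\,\omega(x,y'),
\end{equation}
and similarly in $x$.

\begin{lemma}\label{linear}
Let $|J|\le1$ and $\psi=e^{it\Delta}f$, with $f\in\HH_\lambda$ and
$\|f\|_2=1$.
\begin{itemize}
\item[(i)] We have $\|\psi\|_{L^4_J}^4\lesssim\lambda^{2-2\gamma}$.
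\item[(ii)] Let $\nu\le\mu\le\lambda^{1-\delta}$. Let $e\in C^1(J;L^1)$ be
nonnegative with $\sup_J\int e\le\EE$, and suppose that
\begin{equation}\label{slow}
\Big|\int_J\int\Theta\,\partial_te\Big|\lesssim
\mu\int_J\int|\nabla\Theta|\,(e+A_\mu e)+\EE
\end{equation}
for all test functions $\Theta$ at frequency $\nu$. Then
$\Omega(t,y):=\int\omega(x,y)e(t,x)\,dx$ satisfies
\[
\int_J\int\Omega|\psi|^2\lesssim\EE\lambda^{-2\gamma}\log(2\lambda).
\]
\end{itemize}
\end{lemma}

From this we deduce that a bound for $Z_J$ improves itself at slightly higher
frequencies.

\begin{lemma}\label{improve}
Let $N\ge\Lambda$ be real and $t_0\in J$. Suppose that $Z_J(\nu)\le\nu^{-2r}$
for all $\nu\ge N$. Then for $\lambda\ge\kappa\ge N^{1+10\delta}$,
\begin{align}
\|Y_\kappa e^{it\Delta}f\|_{L^2_J}
&\lesssim\kappa^{-\theta/4+2\delta}\|f\|_2\qquad(f\in\HH_\lambda),
\label{kato}\\
\|P_\lambda(u-e^{i(t-t_0)\Delta}u(t_0))\|_{V^2_J}
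&\lesssim\lambda^{-r-\theta/5},\label{duhamel}\\
Z_J(\kappa)&\le\kappa^{-2r-\theta/3}.\label{gain}
\end{align}
\end{lemma}

\begin{proof}
{\bf Step 1.} We prove \eqref{kato} in the larger range
$\lambda\ge\kappa\ge N^{1+5\delta}$. Let $\psi=e^{it\Delta}f$ with
$\|f\|_2=1$. Let $\nu$ be the largest dyadic number not exceeding
$\min(\kappa,\lambda^{1-3\delta})$, so that
$\nu\ge\frac12\kappa^{1-3\delta}\ge N$. Choose
$\mu\in[\nu^{1+\delta},\nu^{1+2\delta}]$; then $\mu\le\lambda^{1-\delta}$. By
\eqref{hyp} and Proposition \ref{increment}, the density $e=e(v_\mu)$
satisfies the hypotheses of Lemma \ref{linear}(ii) with
$\EE=\mu^2\nu^{-2r}\le\lambda^{2-2r+4\delta}$. Thus
\begin{equation}\label{X}
\int_J\int\Omega|\psi|^2\lesssim\lambda^{-\theta+5\delta}.
\end{equation}

We claim that
\begin{equation}\label{pointwise}
|v_\nu|^2\lesssim(\log\nu)^2\,\Omega+\Omega^{1/2}+\nu^{-10}.
\end{equation}
Let $B_\rho$ be the ball of radius $\rho\in[1/\nu,1]$ about a point $y$. By
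the definition of $\Omega$,
\[
\rho^{-1}\int_{B_\rho}|\nabla v_\mu|^2\lesssim\Omega(y),\qquad
\int_{B_1}|v_\mu|^2\lesssim\Big(\int_{B_1}|v_\mu|^4\Big)^{1/2}
\lesssim\Omega(y)^{1/2}.
\]
By Poincar\'e's inequality, the mean square oscillation of $v_\mu$ on
$B_\rho$ is $O(\Omega(y))$. In particular its means on $B_\rho$ and
$B_{\rho/2}$ differ by $O(\Omega(y)^{1/2})$. Telescoping from $B_1$ gives
\[
\rho^{-3}\int_{B_\rho}|v_\mu|^2\lesssim(\log\nu)^2\Omega(y)+\Omega(y)^{1/2}.
\]
Since $v_\nu=I_\nu v_\mu$, the claim follows from \eqref{kernel}.

By \eqref{omega} and \eqref{kint}, the right side of \eqref{pointwise} also
bounds the integral of $|v_\nu|^2$ against $k_\kappa$. Therefore
\[
Y_\kappa^2\lesssim(\log\nu)^2\Omega+\Omega^{1/2}+\nu^{-10}
+\int k_\kappa(\cdot,y)\,|w_\nu-w_\kappa|^2(y)\,dy.
\]
Multiply by $|\psi|^2$ and integrate. By \eqref{X} and Cauchy--Schwarz, the
first three terms contribute $O(\kappa^{-\theta/2+3\delta})$. The last term
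vanishes unless $\nu<\kappa$, in which case
$\nu\ge\frac12\lambda^{1-3\delta}$. By \eqref{kint}, the hypothesis on $Z_J$
and Lemma \ref{linear}(i), it then contributes
\[
\lesssim\|w_\nu-w_\kappa\|_{L^4_J}^2\|\psi\|_{L^4_J}^2
\lesssim\nu^{-r}\lambda^{1-\gamma}\lesssim\lambda^{-\theta/2+3\delta}.
\]
This proves \eqref{kato}.

{\bf Step 2.} Let $\lambda\ge N^{1+10\delta}$, and now let $\nu$ be the
largest dyadic number not exceeding $\lambda^{1-\delta}$. Then
$\nu\ge N^{1+5\delta}$. As in \eqref{gap}, $P_\lambda F(v_\nu)$ is
negligible. Moreover
\[
|F(u)-F(v_\nu)|\lesssim Y_\nu^2|w_\nu|+|w_\nu|^3+\lambda^{-10}|w_\nu|.
\]
Split $F(u)-F(v_\nu)$ accordingly and apply (V2), using Step 1 for the first
part and Lemma \ref{linear}(i) for the second. The left side of
\eqref{duhamel} is then
\begin{align*}
&\lesssim\nu^{-\theta/4+2\delta}\|Y_\nu w_\nu\|_{L^2_J}
+\lambda^{(1-\gamma)/2}\|w_\nu\|_{L^4_J}^3+\lambda^{-10}\\
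&\lesssim\nu^{-r-\theta/4+2\delta}+\lambda^{(1-\gamma)/2}\nu^{-3r/2}
\lesssim\lambda^{-r-\theta/4+4\delta}.
\end{align*}
Since $\delta\le\theta/100$, this gives \eqref{duhamel}.

{\bf Step 3.} By \eqref{basic} and \eqref{duhamel},
$\|P_\lambda u\|_{V^2_J}\lesssim\lambda^{-r}$ for all $\lambda\ge\kappa$.
Interpolating \eqref{kato} with $\|Y_\kappa\|_\infty\lesssim\kappa$, we find
$q>2$, depending only on $\delta$, such that
\[
\|Y_\kappa e^{it\Delta}f\|_{L^q(J;L^2)}
\lesssim\kappa^{-\theta/4+3\delta}\|f\|_2\qquad(f\in\HH_\lambda).
\]
Apply (V1) to this estimate and to Lemma \ref{linear}(i), and sum over
$\lambda>\kappa$. We get
\[
\|Y_\kappa w_\kappa\|_{L^2_J}^2\lesssim\kappa^{-2r-\theta/2+6\delta},\qquad
\|w_\kappa\|_{L^4_J}^4\lesssim\kappa^{2-2\gamma-4r}=\kappa^{-2r-\theta}.
\]
As $\kappa\ge\Lambda$ is large, \eqref{gain} follows.
\end{proof}

The gain in \eqref{gain} can be spent on lengthening the time interval.

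\begin{theorem}\label{local}
Assume \eqref{hyp}. Then \eqref{kato}, \eqref{duhamel} and \eqref{gain} hold
on $J=J_0$ for all $\lambda\ge\kappa\ge\Lambda^{1+\eta}$. Furthermore,
\begin{equation}\label{almost}
|E(v_\mu(t))-E(v_\mu(t'))|\le\mu^{2-2r-\theta/4}
\qquad(t,t'\in J_0,\ \mu\ge\Lambda^{1+\eta}).
\end{equation}
\end{theorem}

\begin{proof}
Let $\PP(\tau,N)$ be the statement that $Z_J(\nu)\le\nu^{-2r}$ for all
$\nu\ge N$ and all $J\subset J_0$ with $|J|\le\tau$. Since
$H^2\subset L^\infty$, we have
$Z_J(\nu)\lesssim|J|\nu^{-4}\|u\|_{L^\infty_tH^2}^4$. So $\PP(\tau,\Lambda)$
holds for some $\tau>0$ depending on $u$. We first remove this dependence.

Suppose that $\PP(\tau,\Lambda)$ holds with $\tau\le\Lambda^{-10}$, and let
$|J|\le\tau$. For $\nu\ge\Lambda^2$, \eqref{gain} gives
$Z_J(\nu)\le\frac12\nu^{-2r}$. For $\Lambda\le\nu\le\Lambda^2$, write
$w_\nu=w_{\Lambda^2}+v_{\Lambda^2}-v_\nu$ in the quartic term of $Z_J(\nu)$.
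Then \eqref{basic}, \eqref{hyp} and \eqref{gain} give
\[
Z_J(\nu)\lesssim\tau\Lambda^4+\Lambda^{-4r-2\theta/3},
\]
so again $Z_J(\nu)\le\frac12\nu^{-2r}$. Since $Z_J$ is additive in $J$, we
obtain $\PP(2\tau,\Lambda)$. Finitely many doublings give
$\PP(\Lambda^{-10},\Lambda)$.

Next, \eqref{gain} and additivity show that for $N\ge\Lambda$,
\[
\PP(\tau,N)\ \Longrightarrow\ \PP(\Lambda^{\theta/4}\tau,N^{1+10\delta}).
\]
After $n$ steps we reach $\PP(1,\Lambda^{(1+10\delta)^n})$. The conclusions
of Lemma \ref{improve} therefore hold on $J_0$ above the frequency
$\Lambda^{(1+10\delta)^{n+1}}$. By \eqref{delta} this proves the first
assertion.

Finally, given $\mu\ge\Lambda^{1+\eta}$, choose $\nu$ with
$\nu^{1+\delta}\le\mu\le\nu^{1+2\delta}$. By \eqref{delta},
$\nu\ge\Lambda^{(1+10\delta)^{n+1}}$. Proposition \ref{increment} with
$\Theta=1$ bounds the left side of \eqref{almost} by
\[
C\mu^2\nu^{-2r-\theta/3}\le C\mu^{2-2r-\theta/3+5\delta}
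\le\mu^{2-2r-\theta/4}.\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{global}}\label{sec-global}

Let $\Lambda$ be the least dyadic number that exceeds a large constant
depending on $R$ and satisfies $\Lambda^{\theta/8}\ge1+T$. Let $N$ be the
least dyadic number with $N\ge\Lambda^{1+\eta}$. Thus $N$ is bounded by $C_R$
times a power of $1+T$.

From $\|f\|_4^4\le\|f\|_3^2\|f\|_6^2$ and Sobolev embedding,
$E(I_\nu u_0)\lesssim\nu^{2-2s}$. Hence the function
\[
H(t):=\sup_{\nu\ge\Lambda}\nu^{2r-2}E(v_\nu(t))
\]
satisfies $H(0)\le1/2$. It is continuous because $u\in C_tH^1$.

Suppose that $H\le1$ on $[0,T']$, where $T'\le T$. Cover $[0,T']$ by at most
$1+T$ consecutive subintervals of length at most $1$, and apply Theorem
\ref{local} on each. For $\mu\ge N$ and $t\le T'$, \eqref{almost} and
\eqref{theta} give
\[
E(v_\mu(t))\lesssim\mu^{2-2s}+\Lambda^{\theta/8}\mu^{2-2r-\theta/4}
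\lesssim\mu^{2-2s}.
\]
For $\Lambda\le\nu\le N$ we have $v_\nu=I_\nu v_{2N}$, so \eqref{kernel}
gives
\[
E(v_\nu(t))\lesssim E(v_{2N}(t))+1\lesssim\Lambda^{(1+\eta)(2-2s)}.
\]
Since $r<s$ and $(1+\eta)(1-s)<1-r$, we conclude that $H\le1/2$ on $[0,T']$.
By continuity $H\le1$ on $[0,T]$. So Theorem \ref{local} applies on every
$J\subset[0,T]$ with $|J|\le1$.

Summing \eqref{duhamel} over such intervals, we get
\[
\|P_\lambda(u(t)-e^{it\Delta}u_0)\|_2\lesssim(1+T)\lambda^{-r-\theta/5}
\qquad(\lambda\ge N).
\]
The frequencies below $N$ are controlled by the $L^2$ norm. By \eqref{theta}
this proves the $H^{s+\sigma}$ bound with $\sigma=\theta/10$. The $L^4$ bound
follows from $u=v_N+w_N$, \eqref{hyp} and \eqref{gain}.

It remains to bound $[u]_{q,J}$ for $|J|\le1$. Let $\lambda\ge N$ and
$\psi=e^{it\Delta}P_\lambda f$ with $\|f\|_2=1$. By \eqref{kato},
\eqref{gain} and Lemma \ref{linear}(i),
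\[
\|u\psi\|_{L^2_J}\lesssim\|Y_\lambda\psi\|_{L^2_J}
+\|w_\lambda\|_{L^4_J}\|\psi\|_{L^4_J}+\lambda^{-10}
\lesssim\lambda^{-\theta/5}.
\]
Bernstein's inequality gives
$\|u\psi\|_{L^\infty_tL^2_x}\lesssim\lambda^{3/2}$. Hence
$\|u\psi\|_{L^q(J;L^2)}\lesssim\lambda^{-\theta/10}$ for some $q>2$ depending
only on $\theta$. We sum over $\lambda>N$ and use Bernstein's inequality for
$I_Nf$, to obtain $[u]_{q,J}\lesssim N^{3/2}$. Summing over $J$ proves the
proposition.\hfill$\square$

\section{Proof of Lemma \ref{linear}: preliminaries}\label{sec-prelim}

For bounded $\lambda$ the lemma follows from Bernstein's inequality and
$\Omega\le\nu\EE$. So we take $\lambda$ large. Both parts rest on the
Morawetz identity: if $i\partial_t\Psi+\Delta\Psi=0$ on a complete manifold,
then
\begin{equation}\label{morawetz}
\frac d{dt}\int\nabla a\cdot\im(\bar\Psi\nabla\Psi)
=2\int\nabla^2a(\nabla\Psi,\nabla\bar\Psi)-\frac12\int(\Delta^2a)|\Psi|^2.
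\end{equation}
In our applications $\Psi$ lies in every $H^k$, and $\nabla a,\dots,\nabla^4a$
are bounded, apart from one explicit singularity in Section \ref{sec-four}
where $\Delta^2a$ is read as a distribution.

We recall some comparison geometry \cite{jost}. On a Cartan--Hadamard
manifold $X$ of bounded curvature, the distance is convex on $X\times X$ and
smooth off the diagonal, and
\begin{equation}\label{comparison}
d^{-1}(g-\nabla_yd\otimes\nabla_yd)\le\nabla_y^2d\le C(1+d^{-1})g,\qquad
|\nabla_x\nabla_yd|\lesssim d^{-1}.
\end{equation}
The last bound holds because $\nabla_xd=-\exp_x^{-1}y/|\exp_x^{-1}y|$ and
$\exp_x^{-1}$ is $1$-Lipschitz. On $M$ and on each $M_i$, the function $d^2$
is smooth on $\{d\le10\}$ with uniformly bounded derivatives, and there
\begin{equation}\label{near}
\nabla_y^2(d^2)=2g+O(d^2),\qquad\nabla^2_{x,y}d\ge-C\quad(x\ne y).
\end{equation}
The second bound is a consequence of the second variation formula. Here and
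below we omit the metric in inequalities between quadratic forms.

Next we consider the mollifier of Greene and Wu \cite{gw}. Let $X$ be $M$,
$M_i$ or $M_i\times M_i$. Fix a smooth radial $\chi\ge0$ of integral $1$,
supported in the open unit ball of $\R^{\dim X}$. For $0<h\le1$ set
\[
S_hb(z):=\int_{T_zX}b(\exp_z(h\zeta))\chi(\zeta)\,d\zeta.
\]

\begin{lemma}\label{mollify}
Let $b$ be smooth and $z\in X$. Put $B_0:=\sup|b|$ and
$B_j:=\sum_{l=1}^j\sup|\nabla^lb|$, with suprema over the ball $B(z,h)$. Then
at the point $z$:
\begin{itemize}
\item[(i)] $|\nabla^kS_hb|\le C_kh^{j-k}B_j$ for $0\le j\le k$;
\item[(ii)] $|\nabla^2(S_hb-b)|\lesssim h^2B_4$;
\item[(iii)] if $X$ is Cartan--Hadamard and $\nabla^2b\ge c\ge0$ on $B(z,h)$,
then $\nabla^2S_hb\ge c-Ch^2B_2$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), work in a local orthonormal frame and let $j$ derivatives fall on
$b(\exp_z(h\zeta))$. Then take $\exp_z(h\zeta)$ as the variable of
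integration and let the other derivatives fall on the kernel.

For (ii) and (iii), let $z(\tau)$ be a unit speed geodesic through $z$.
Extend $\zeta\in T_zX$ along it by parallel transport, and put
$\Gamma_\zeta(\tau):=\exp_{z(\tau)}\zeta(\tau)$. Since $\chi$ is radial,
$\nabla^2S_hb(\dot z,\dot z)=\int\beta(h\zeta)\chi(\zeta)\,d\zeta$, where
\[
\beta(\zeta):=\frac{d^2}{d\tau^2}b(\Gamma_\zeta(\tau))\Big|_{\tau=0}
=\nabla^2b(\dot\Gamma_\zeta,\dot\Gamma_\zeta)
+\nabla b\cdot\nabla_{\dot\Gamma_\zeta}\dot\Gamma_\zeta.
\]
On $|\zeta|\le h$ the function $\beta$ has $C^2$ norm $O(B_4)$, and
$\beta(0)=\nabla^2b(\dot z,\dot z)$. Linear functions integrate to zero
against $\chi$, so (ii) follows.

For (iii), note that $\dot\Gamma_\zeta(0)$ is the final value of a Jacobi
field with initial value $\dot z$ and initial derivative $0$. In nonpositive
curvature its length is at least $1$, so the first term of $\beta$ is at
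least $c$. The second term is the product of a function of $\zeta$ with
Lipschitz norm $O(B_2)$ and a smooth function vanishing at $\zeta=0$. It is
thus a linear function of $\zeta$ plus $O(B_2|\zeta|^2)$.
\end{proof}

We can now build the weights. In case (b), let $o_i$ be the centre of $B_i$
and $d_i$ the distance on $M_i$. Choose a smooth $\chi_i:M_i\to[0,1]$ that
vanishes near $B_i$ and equals $1$ outside a larger ball. Define
$\pi_i:M\to M_i$ by
\[
\pi_ix:=\exp_{o_i}\big(\chi_i(x)\exp_{o_i}^{-1}x\big)
\]
on the $i$-th end, and by $\pi_ix:=o_i$ elsewhere. This map is smooth and
Lipschitz, and is the identity far out in the $i$-th end. In case (a) there
is a single index, with $M_1=M$ and $\pi_1$ the identity.

Given a function $\varphi$ on $[0,\infty)$, write $\varphi^\flat:=m\varphi$
and $\varphi^\sharp:=(1-m)\varphi$. With $h:=\lambda^{-1/2}$, define
\begin{equation}\label{weight}
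a(x,y):=\varphi^\flat(d(x,y))+\sum_ib_i(\pi_ix,\pi_iy),\qquad
b_i:=S_h[\varphi^\sharp(d_i)].
\end{equation}
In Section \ref{sec-four} the operator $S_h$ acts on $M_i\times M_i$. In
Section \ref{sec-weighted} it acts only in the second variable.

Let $a_i:=\varphi^\flat(d_i)+b_i$ be the corresponding weight on
$M_i\times M_i$. There is a compact set $K\subset M$, independent of
$\lambda$ and $\varphi$, such that for $y\notin K$ in the $i$-th end,
\begin{equation}\label{model}
a(x,y)=a_i(\pi_ix,y)+\text{(a function of $x$)}\qquad\text{for all }x\in M.
\end{equation}
Indeed, for $y$ far out in that end, either of the conditions $d(x,y)\le2$
and $d_i(\pi_ix,y)\le2$ forces $\pi_ix=x$ and $d(x,y)=d_i(x,y)$. In case (a)
we take $K$ empty.

The errors in \eqref{morawetz} will be bounded in terms of
\[
\mathcal R(t):=\lambda+\int_K\big(|\nabla\psi|^2+\lambda^2|\psi|^2\big).
\]
If $K'$ is a compact neighbourhood of $K$, integration by parts gives
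\[
\|\nabla\psi\|_{L^2(K)}^2\lesssim\|\psi\|_{L^2(K')}
\big(\|\psi\|_{L^2(K')}+\|\Delta\psi\|_{L^2(K')}\big).
\]
Applying \eqref{ls} to $\psi$ and $\Delta\psi$, we get
\begin{equation}\label{R}
\int_J\mathcal R(t)\,dt\lesssim\lambda^{2-2\gamma}.
\end{equation}
In case (a) this bound is trivial.

\section{Proof of Lemma \ref{linear}: the $L^4$ estimate}\label{sec-four}

Take $\varphi(\rho)=\rho$ in \eqref{weight}. We apply \eqref{morawetz} on
$M\times M$ to $\Psi(t,x,y):=\psi(t,x)\psi(t,y)$. In this section all
derivatives of the weights are taken on the product.

By \eqref{comparison}, the first two derivatives of $\varphi^\sharp(d_i)$ are
bounded. Lemma \ref{mollify}(i) gives
\begin{equation}\label{bi}
|\nabla b_i|+|\nabla^2b_i|\lesssim1,\qquad
|\nabla^3b_i|+|\nabla^4b_i|\lesssim\lambda.
\end{equation}
In particular $|\nabla a|\lesssim1$, so the quantity differentiated in
\eqref{morawetz} is $O(\lambda)$.

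{\bf The Hessian.} Off the diagonal we have $\nabla^2a_i\ge-C/\lambda$. Where
$d_i\le3$, this follows from the convexity of $d_i$ and Lemma
\ref{mollify}(ii), since $a_i=d_i+(S_h-1)[\varphi^\sharp(d_i)]$. Where
$d_i\ge3$, we have $a_i=S_hd_i$ and use Lemma \ref{mollify}(iii).

Let $x,y\notin K$. Up to an additive constant, $a$ equals $a_i(x,y)$ if both
points lie in the $i$-th end. It equals $a_j(x,o_j)+a_i(o_i,y)$ if they lie
in different ends $j$ and $i$. In either case $\nabla^2a\ge-C/\lambda$. If
$x$ or $y$ lies in $K$, we still have $\nabla^2a\ge-C$, by \eqref{near} and
\eqref{bi}. The distributional Hessian of $a$ has no singular part, since the
diagonal has codimension three. Therefore
\[
\int\nabla^2a(\nabla\Psi,\nabla\bar\Psi)\ge-C\mathcal R(t).
\]

{\bf The bi-Laplacian.} By \eqref{near}, on $\{d\le2\}$ we have
$\Delta d=(4+\beta)/d$, where $\beta$ is smooth and $\beta=O(d^2)$. In the
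sense of distributions,
\[
\Delta(1/d)=-8\pi\delta_{x=y}+O(1/d),\qquad\Delta(\beta/d)=O(1/d).
\]
Together with \eqref{bi} this gives
\[
-\Delta^2a=32\pi\delta_{x=y}+O(\lambda+1/d).
\]
Splitting at $d=1/\lambda$ and using Bernstein's inequality,
\[
\int|\Psi|^2d^{-1}\lesssim\lambda+\lambda^{-2}\|\psi\|_\infty^2
\lesssim\lambda.
\]

Integrating \eqref{morawetz} over $J$, we conclude that
\[
\int_J\int_M|\psi|^4\lesssim\lambda+\int_J\mathcal R
\lesssim\lambda^{2-2\gamma}.
\]
This is Lemma \ref{linear}(i).

\section{Proof of Lemma \ref{linear}: the weighted estimate}
\label{sec-weighted}

Here we need a weight that is strictly convex in the radial direction too.
Put $\ell:=\log\lambda$, and define $\varphi$ by $\varphi(0)=0$ and
\[
\varphi'(\rho):=\arsinh(\nu\rho)-\arsinh(\rho/\lambda).
\]
Then
\[
\varphi''(\rho)=(\rho^2+\nu^{-2})^{-1/2}-(\rho^2+\lambda^2)^{-1/2}
\]
is positive and decreasing. Hence $\varphi'/\rho\ge\varphi''$ and
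$0\le\varphi'\le\log(\nu\lambda)\le2\ell$. The function $\varphi$ extends
smoothly and evenly to $\R$, and direct differentiation gives
\begin{equation}\label{symbol}
|\nabla_{x,y}^k\varphi(d)|\lesssim\ell\omega^{k-1}
\qquad(d\le5,\ 1\le k\le4).
\end{equation}
Let $a$ be given by \eqref{weight}, with $S_h$ acting in $y$.

\begin{lemma}\label{bounds}
There is $c>0$ such that, on $M\times M$,
\begin{gather}
|\nabla_ya|\lesssim\ell,\qquad|\nabla_x\nabla_ya|\lesssim\ell\omega,\qquad
|\Delta_y^2a|\lesssim\ell\nu^2\omega+\ell\lambda,\label{upper}\\
\nabla_y^2a\ge c\,\omega-C\ell\lambda^{-1}-C\ell\,1_K(y).\label{lower}
\end{gather}
\end{lemma}

\begin{proof}
The term $\varphi^\flat(d)$ obeys \eqref{upper} by \eqref{symbol}, since
$\omega\le\nu$. By \eqref{comparison}, the first two $y$-derivatives of
$\varphi^\sharp(d_i)$ are $O(\ell)$, and its mixed derivative is
$O(\ell/(1+d_i))$. The operator $S_h$ commutes with $\nabla_x$. So Lemma
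\ref{mollify}(i) gives
\[
|\nabla_yb_i|+|\nabla_y^2b_i|\lesssim\ell,\quad
|\nabla_y^3b_i|+|\nabla_y^4b_i|\lesssim\ell\lambda,\quad
|\nabla_x\nabla_yb_i|\lesssim\frac\ell{1+d_i}.
\]
The mixed derivative of $b_i(\pi_ix,\pi_iy)$ vanishes unless $x$ and $y$ both
lie in the $i$-th end. In that case $d(x,y)\le d_i(\pi_ix,\pi_iy)+C$. Since
$\omega\ge(1+d)^{-1}$, we obtain \eqref{upper}.

To prove \eqref{lower}, first let $y\in K$. If $d\le1$, then \eqref{near} and
$\varphi'/\rho\ge\varphi''$ give
$\nabla_y^2\varphi(d)\ge\varphi''(d)-C\ell\ge\omega-C\ell$. If $d\ge1$, then
$\omega\le1$ and $\nabla_y^2\varphi^\flat(d)=O(\ell)$. The remaining terms of
$a$ have Hessian $O(\ell)$, so \eqref{lower} holds.

If $y\notin K$, we use \eqref{model}. On $M_i$, \eqref{comparison} gives
$\nabla_y^2\varphi(d_i)\ge\varphi''(d_i)$. Applying Lemma \ref{mollify}(ii)
where $d_i\le3$ and Lemma \ref{mollify}(iii) where $d_i\ge3$, we find
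\[
\nabla_y^2a_i\ge\tfrac12(d_i^2+\nu^{-2})^{-1/2}-C\ell\lambda^{-1}.
\]
Since $\pi_i$ is Lipschitz and $\pi_iy=y$, we have
$d_i(\pi_ix,y)\lesssim d(x,y)$. This gives \eqref{lower}.
\end{proof}

Now form the Morawetz action of $\psi$ with centre $x$, and mollify it in the
centre:
\[
\Theta_0(t,x):=\int\nabla_ya(x,y)\cdot\im(\bar\psi\nabla\psi)(t,y)\,dy,
\qquad\Theta:=S_{1/\nu}\Theta_0.
\]
By \eqref{upper}, $|\Theta_0|\lesssim\ell\lambda$. Lemma \ref{mollify}(i)
then shows that $\Theta/(\ell\lambda)$ is a test function at frequency $\nu$.
By \eqref{omega}, moving $x$ a distance at most $1/\nu$ changes $\omega$ by
at most a factor of $2$. So Lemma \ref{bounds}, Lemma \ref{mollify}(i) and
\eqref{morawetz} give
\begin{align*}
|\nabla_x\Theta|&\lesssim\ell\int\omega|\psi||\nabla\psi|\,dy,\\
\partial_t\Theta&\ge c\int\omega|\nabla\psi|^2\,dy
-C\ell\nu^2\int\omega|\psi|^2\,dy-C\ell\,\mathcal R(t).
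\end{align*}

We multiply the second inequality by $e(t,x)$ and integrate over $J\times M$.
On the left we integrate by parts in time and use \eqref{slow}. Since
$\int\omega\,A_\mu e\,dx\lesssim\Omega$ by \eqref{omega}, this gives
\[
\int_J\int e\,\partial_t\Theta\lesssim\ell\lambda\EE
+\ell\mu\int_J\int\Omega|\psi||\nabla\psi|.
\]
Using \eqref{R} and $\nu\le\mu$, we arrive at
\[
\int_J\int\Omega|\nabla\psi|^2\lesssim\ell\lambda^{2-2\gamma}\EE
+\ell\mu\int_J\int\Omega|\psi||\nabla\psi|
+\ell\mu^2\int_J\int\Omega|\psi|^2.
\]
All these integrals are finite because $\Omega\le\nu\EE$. By Cauchy--Schwarz,
\begin{equation}\label{absorb}
\int_J\int\Omega|\nabla\psi|^2\lesssim\ell\lambda^{2-2\gamma}\EE
+\ell^2\mu^2\int_J\int\Omega|\psi|^2.
\end{equation}

Finally we use that $\psi$ has frequency $\lambda$. Choose an even
$\phi\in C_c^\infty(\R)$ with $\phi(\xi)=-\xi^{-2}$ on $[1/2,2]$, so that
$\psi=\lambda^{-2}\phi(\sqrt{-\Delta}/\lambda)\Delta\psi$. By \eqref{kernel},
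$|\psi|\lesssim\lambda^{-1}A_\lambda|\nabla\psi|$ up to an error that is
$O(\lambda^{-10})$ in $L^2$. Also $A_\lambda\Omega\lesssim\Omega$ by
\eqref{omega}. Combining this with \eqref{absorb},
\[
\lambda^2\int_J\int\Omega|\psi|^2\lesssim\int_J\int\Omega|\nabla\psi|^2+\EE
\lesssim\ell\lambda^{2-2\gamma}\EE+\ell^2\mu^2\int_J\int\Omega|\psi|^2.
\]
Since $\mu\le\lambda^{1-\delta}$ and $\lambda$ is large, the last term can be
absorbed on the left. This proves Lemma \ref{linear}(ii), and completes the
proof of Theorem \ref{main}.

\end{document}
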